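\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof that random columns lower\\ the critical point of a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro, Sanchis and Silva proved that slightly subcritical bond percolation on the slab $\Z_+^2\times\{0,\dots,k\}$ acquires an infinite cluster when it is reinforced along a random family of parallel lines, provided the gaps between the lines are i.i.d.\ and have a polynomial tail with a large enough exponent. We give a short proof of this theorem. Apart from textbook facts, it uses only the estimates of Newman, Tassion and Wu for the homogeneous slab at its critical point. We first exchange the reinforcement, in infinite volume, for a small increase of the parameter on all edges near the lines. Part of this increase is then spent on joining paths, and an induction on scales deals with the wide gaps. We also obtain, in a few lines, a polynomial bound on the correlation length of the slab.
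\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In Bernoulli bond percolation each edge of a graph is open with probability $p$, independently of the others, and an infinite open cluster appears when $p$ passes a critical value. How sparse can a set of reinforced edges be and still move this transition? For reinforcement along parallel lines, a kind of disorder that goes back to McCoy and Wu \cite{MW}, two extreme cases are classical. A single line does not make the critical square lattice percolate \cite{Z}, while a family of lines with bounded gaps lowers the critical point \cite{AG}.

Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS} settled the case of random lines in $\Z^2$ with geometric gaps, known as Brochette percolation. They made the argument of Aizenman and Grimmett \cite{AG} quantitative, at a cost polynomial in the size of the gaps, and concluded with near-critical planar estimates and a theorem of Kesten, Sidoravicius and Vares \cite{KSV}. Castro, Sanchis and Silva \cite{CSS} extended the result to slabs and to gaps with polynomial tails. Related planar models have since been studied in \cite{BSSS,LV}, but we know of no second proof of the theorem of \cite{CSS}.

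There are two obstacles to that extension. Paths in a slab can pass over one another without meeting, and wide gaps are too frequent for \cite{KSV} to apply. The proof in \cite{CSS} bounds the correlation length by surgery on closed cutsets, adapts a gluing lemma of Newman, Tassion and Wu \cite{NTW} to inhomogeneous measures, and moves a pivotal edge by a construction in eleven cones. It then compares a non-monotone block process with an independent one, and runs the multiscale analysis of Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST} with new parameters.

Here we reach the same theorem by a shorter route. The main change is to make the Aizenman--Grimmett comparison only once, for the event that the origin percolates, instead of making it for the crossings of each block. After that, all estimates on blocks concern homogeneous percolation, with some parameter to spare. We use the spare parameter for a sprinkling that both joins crossings and carries paths over wide gaps. This replaces the gluing lemma and the comparison with an independent process. The remaining steps also become shorter. The correlation length is bounded using estimates at the critical point alone. The cones are replaced by two chains of circuits. The multiscale argument, which we give in full, needs no decoupling inequality for renewal processes.

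Several ideas are borrowed. The overall plan is that of \cite{DHKS,CSS}, and Lemma~\ref{lem:pivotal} is the cluster superposition argument of \cite{DHKS}, including its change of measure. Recovering a local modification from circuits that it leaves unchanged, as in Lemma~\ref{lem:corridor}, is an idea of \cite{NTW}, which builds on \cite{DST}. The proof of Theorem~\ref{thm:cl} combines the exploration of \cite{DT} with a use of the one-arm bound found in \cite{CSS}. We produce disjoint crossings as in \cite{ACCFR}, and the use of sprinkling in place of planarity goes back to \cite{GM}. The tall boxes of Section~\ref{sec:multi} and its two inductions follow \cite{HSST}, and Lemma~\ref{lem:env} imitates Gou\'er\'e's treatment of Boolean models \cite{Gou}.

\subsection{Model and main results}

Fix $k\ge0$, and let $\S=\Z^2\times\{0,\dots,k\}$ and $\S^+=\Z_+^2\times\{0,\dots,k\}$, with nearest-neighbour edges and origin $o$. Write $\P_p$ for Bernoulli bond percolation on $\S$, and $p_c\in(0,1)$ for its critical point.

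Let $\xi$ be a random variable with values in $\{1,2,\dots\}$ such that
\begin{equation}\label{eq:tail}
\P(\xi>r)\le c_\xi\, r^{-\phi}\qquad\text{for all }r\ge1 .
\end{equation}
The \textbf{environment} is a renewal set $\Lambda=\{\lambda_0<\lambda_1<\cdots\}\subset\Z_+$. Its gaps $\lambda_{j+1}-\lambda_j$ are independent copies of $\xi$, independent of $\lambda_0$, and $\lambda_0$ may have any law. The \textbf{selected columns} are the lines $\{x\}\times\Z_+\times\{0\}$ with $x\in\Lambda$. Given $\Lambda$, let $\P^\Lambda_{p,q}$ be the product measure on the edges of $\S^+$ under which an edge is open with probability $q$ if both its endpoints lie on selected columns, and with probability $p$ otherwise.

\begin{theorem}\label{thm:main}
There is $\phi_0=\phi_0(k)$ with the following property. If \eqref{eq:tail} holds with $\phi>\phi_0$, then for every $\varepsilon\in(0,1-p_c]$ there is $\delta=\delta(\varepsilon,k,c_\xi)>0$ such that
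\[
\P^\Lambda_{p_c-\delta,\,p_c+\varepsilon}(o\lr\infty)>0\qquad\text{for almost every }\Lambda .
\]
\end{theorem}

Theorem 1 of \cite{CSS} is this statement for a stationary renewal set, with the critical point of $\S^+$ in place of $p_c$. That critical point is at least $p_c$, so their statement follows from ours by monotonicity. Our proof gives a $\delta$ that is polynomial in $\varepsilon$.

Let $H_n$ be the event that an open path in $[0,2n]\times[0,n]\times\{0,\dots,k\}$ joins the sides $x=0$ and $x=2n$.

\begin{theorem}\label{thm:cl}
There are $c_0,\alpha>0$, depending only on $k$, such that for all $p\ge p_c$ and $n\ge2$,
\[
\P_p(H_n)\ge1-\exp\big(-c_0(p-p_c)n^\alpha\big).
\]
\end{theorem}

In particular, the correlation length $\inf\{n:\P_p(H_n)\ge1-\tau\}$ is at most a constant times $(p-p_c)^{-1/\alpha}$. This recovers Theorem 2 of \cite{CSS}, with an exponent that does not depend on $\tau$.

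\subsection{Notation}

Vertices are written $(x,y,z)$, and $\pi$ is the projection $(x,y,z)\mapsto(x,y)$. For $A\subset\Z^2$ put $\overline A=A\times\{0,\dots,k\}$. A \textbf{fibre} is the set of vertices above one point of $\Z^2$. Distances in the plane are in the supremum norm unless stated otherwise, and $B_r(v)$ is the set of vertices whose projection is within distance $r$ of $\pi(v)$.

For a set $U$ of vertices, $\partial U$ consists of the vertices of $U$ with a neighbour outside $U$. An edge \emph{of} $U$ has both endpoints in $U$, and an edge \emph{touches} $U$ if it has at least one. The open cluster of $v$ is $\Cl(v)$. A \textbf{crossing} of a planar rectangle $R$ is an open path in $\overline R$ between two opposite sides. A \textbf{circuit} is a cycle without repeated vertices. It \textbf{surrounds} a set if its projection separates the projection of that set from infinity.

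The constants $c,C>0$ depend only on $k$ and may change from line to line.

\section{Proof overview and tools}\label{sec:overview}

We use the Harris and BK inequalities, Russo's formula, Menger's theorem and planar duality, for which see \cite{Gri}. The only other input is the following result, on which \cite{CSS} also relies. For $k=0$ it is the classical Russo--Seymour--Welsh theory.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.2]{NTW}}]\label{thm:ntw}
There are $c_0,\alpha\in(0,1)$, depending only on $k$, such that under $\P_{p_c}$, for all integers $1\le r<r'$ and all $v\in\S$:
\begin{itemize}
\item[\rm(a)] $[0,3r]\times[0,r]$ has a horizontal crossing with probability at least $c_0$;
\item[\rm(b)] an open circuit in $B_{2r}(v)\setminus B_r(v)$ surrounds $B_r(v)$ with probability at least $c_0$;
\item[\rm(c)] $B_r(v)$ is joined to $\partial B_{r'}(v)$ with probability at most $(r/r')^\alpha$.
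\end{itemize}
\end{theorem}

The proof has a single free parameter, a large integer $g$. Gaps of length at most $g$ will be harmless. ``Large'' always means larger than a constant depending only on $k$ and $c_\xi$.

\paragraph{Spreading the reinforcement.}
Let $E_\Lambda$ be the set of edges that belong to $\overline{[x-g,x+g]\times[2g,\infty)}$ for some $x\in\Lambda$ with $x\ge2g$. Let $\Q^\Lambda_\delta$ be the product measure on $\S^+$ with parameter $p_c+3\delta$ on $E_\Lambda$ and $p_c-\delta$ elsewhere.

\begin{proposition}\label{prop:spread}
There is an integer $\kappa=\kappa(k)\ge3$ such that the following holds for large $g$, with $\delta=g^{-\kappa}$. For every $\Lambda\subset\Z_+$ and $\varepsilon\in[g^{-2},1-p_c]$,
\[
\P^\Lambda_{p_c-\delta,\,p_c+\varepsilon}(o\lr\infty)\ge(p_c-\delta)^{3g}\,\Q^\Lambda_\delta(o\lr\infty).
\]
\end{proposition}

So it is enough to show that $\Q^\Lambda_\delta$ percolates. With this $\kappa$, we fix
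\begin{equation}\label{eq:param}
\beta=\lceil3(k+1)\kappa/\alpha\rceil,\qquad\phi_0=20\beta,\qquad\delta=g^{-\kappa},\qquad n=g^\beta,\qquad t=n^3 .
\end{equation}

\paragraph{The block construction.}
Let $\omega$ and $\zeta$ be independent configurations on the whole slab $\S$, with laws $\P_{p_c+2\delta}$ and $\P_\delta$. We identify them with their sets of open edges. To each \textbf{site} $s=(i,j)\in\Z^2$ attach the square $Q_s=[in,(i+1)n]\times[jn,(j+1)n]$. The \textbf{block} of $s$ is the part of $\S$ above $Q_s$ and the eight squares around it. A \textbf{domino} is the union of two squares that share a side. In each domino that has an $\omega$-open crossing in the long direction, choose one by a fixed rule that looks only at $\omega$ in that domino. We call a site $s$
\begin{itemize}
\item \textbf{linked} if the four dominoes containing $Q_s$ all have such crossings, and the four chosen ones are joined to each other by $\omega\cup\zeta$ inside the block of $s$;
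\item \textbf{full} if all edges of $\overline{Q_s}$ are open in $\zeta$.
\end{itemize}

\begin{proposition}\label{prop:linked}
For large $g$, a site is linked with probability at least $1-t^{-3}$.
\end{proposition}

\paragraph{The wide gaps.}
Let $(\xi_x)_{x\in\Z}$ be independent copies of $\xi$, independent of $\lambda_0$, $\omega$ and $\zeta$. We realize the environment by $\lambda_{j+1}=\lambda_j+\xi_{\lambda_j}$. This gives the right law, since no variable is used twice. Call $[x,x+\xi_x]$ a \textbf{hole} if $\xi_x>g$, whether or not $x\in\Lambda$. Every gap longer than $g$ is a hole, and holes with different left endpoints are independent.

The \textbf{strip} $i$ is the set of sites $\{i\}\times\Z$. It is \textbf{regular} if $[(i-1)n,(i+2)n]$ meets no hole. A site is \textbf{occupied} if it is full, or if it is linked and lies in a regular strip. Otherwise it is \textbf{vacant}. For large $g$, conditionally on $(\xi_x)$, the occupied sites have three properties.
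\begin{itemize}
\item[(P1)] The states of two sets of sites at distance at least $4$ are independent.
\item[(P2)] A site in a regular strip is vacant with probability at most $t^{-3}$.
\item[(P3)] If $A$ is a finite set of sites and the event $E$ is increasing in the set of occupied sites, then $\P(\{A\text{ is occupied}\}\cap E)\ge2^{-t|A|}\,\P(E)$.
\end{itemize}
Indeed, (P1) holds because the blocks involved are disjoint, and (P2) is Proposition~\ref{prop:linked}. For (P3), all sites of $A$ are full with probability at least $\delta^{Cn^2|A|}\ge2^{-t|A|}$. Conditioning on this can only help $E$, because for fixed $\omega$ the set of occupied sites is increasing in $\zeta$.

\begin{proposition}\label{prop:multi}
Suppose that $\phi>\phi_0$ and $g$ is large. Almost surely, for every $i_0\ge0$, the quadrant $\{i\ge i_0,\ j\ge2\}$ contains an infinite nearest-neighbour path of occupied sites.
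\end{proposition}

Section~\ref{sec:cl} proves Theorem~\ref{thm:cl} and Proposition~\ref{prop:linked}. Section~\ref{sec:spread}, which does not depend on it, proves Proposition~\ref{prop:spread}. Section~\ref{sec:multi} proves Proposition~\ref{prop:multi} and deduces Theorem~\ref{thm:main}.

\section{The correlation length on slabs}\label{sec:cl}

\subsection{Proof of Theorem~\ref{thm:cl}}

Let $R=\overline{[0,2n]\times[0,n]}$ and let $L$ be its left side. For a set $S\subset R$ that contains $L$ and misses the right side of $R$, put
\[
\varphi_p(S)=\sum_{\substack{\text{edges }\{u,v\}:\\ u\in S,\ v\in R\setminus S}}\P_p(L\lr u\text{ in }S).
\]
A left-to-right crossing of $[0,3n]\times[0,n]$ first leaves $S$ through an edge $\{u,v\}$ of this sum. So it contains a path from $L$ to $u$ in $S$ and, disjointly, a path from $v$ to $\partial B_n(v)$. The BK inequality and parts (a) and (c) of Theorem~\ref{thm:ntw} give $c_0\le n^{-\alpha}\varphi_{p_c}(S)$. By monotonicity, $\varphi_p(S)\ge c_0n^\alpha$ for all $p\ge p_c$.

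Now let $\mathcal S$ be the set of vertices of $R$ that are not joined in $R$ to its right side. The event $H_n$ fails exactly when $\mathcal S$ is one of the sets $S$ above. The event $\{\mathcal S=S\}$ does not depend on the edges of $S$. When it occurs, each edge $\{u,v\}$ of the sum with $L\lr u$ in $S$ is pivotal for $H_n$. By Russo's formula,
\[
\frac{d}{dp}\P_p(H_n)\ge\sum_S\P_p(\mathcal S=S)\,\varphi_p(S)\ge c_0n^\alpha\big(1-\P_p(H_n)\big).
\]
Integrating from $p_c$ to $p$ gives the theorem.\qed

\subsection{Proof of Proposition~\ref{prop:linked}}

Let $M=\delta^{-3k-1}$. We show that $\omega$ has $M$ disjoint crossings in each direction, and that these give $\zeta$ many independent chances to link the site.

Suppose that a domino does not have $M$ edge-disjoint long crossings in $\omega$. By Menger's theorem, closing some set of fewer than $M$ edges destroys all its long crossings. Close each edge of $\omega$ independently with probability $\delta/(p_c+2\delta)\ge\delta$. The result has law $\P_{p_c+\delta}$, and with conditional probability at least $\delta^M$ it has no long crossing. Since $n^\alpha\ge\delta^{-3k-3}$ by \eqref{eq:param}, Theorem~\ref{thm:cl} gives, for large $g$,
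\[
\P(\text{fewer than $M$ edge-disjoint long crossings})\le\delta^{-M}\exp\big(-c_0\delta^{-3k-2}\big)\le e^{-1/\delta}.
\]

Fix $\omega$ such that each of the four dominoes containing $Q_s$ has $M$ such crossings. Then $Q_s$ has edge-disjoint horizontal crossings $h_1,\dots,h_M$ and edge-disjoint vertical crossings $v_1,\dots,v_M$. Let $\sigma$ and $\sigma'$ be the chosen crossings of a horizontal and of a vertical domino containing $Q_s$. The projections of a horizontal and a vertical crossing of $Q_s$ intersect. So for each $j$ we can pick three fibres in $\overline{Q_s}$: one meeting $\sigma$ and $v_j$, one meeting $v_j$ and $h_j$, and one meeting $h_j$ and $\sigma'$. With probability at least $\delta^{3k}$ all their edges are open in $\zeta$, and then $\sigma$ is joined to $\sigma'$.

A vertex lies on at most six of the $h_j$ and six of the $v_j$, so a fibre belongs to at most $12(k+1)$ of these triples. Hence we can select $cM$ pairwise disjoint triples. The probability that $\zeta$ fails to join $\sigma$ to $\sigma'$ is therefore at most $(1-\delta^{3k})^{cM}\le e^{-c/\delta}$.

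There are four dominoes and four pairs $(\sigma,\sigma')$, so $s$ fails to be linked with probability at most $4e^{-1/\delta}+4e^{-c/\delta}$. This is less than $t^{-3}$ for large $g$, because $t$ is a fixed power of $1/\delta$.\qed

\section{Proof of Proposition~\ref{prop:spread}}\label{sec:spread}

The task is to move a pivotal edge onto a nearby column at a cost polynomial in $g$. To do so we insert two isolated clusters that lead to the two ends of an edge of the column. The first lemma builds such a cluster, and the second finds room for two of them.

Let $K\ge1$ be an integer. A set $U\subset\S$ is a \textbf{$K$-corridor} of length $\ell$ from $v_0$ to $v_\ell$ if $v_0,v_\ell\in\partial U$ and there is a walk $v_0,v_1,\dots,v_\ell$ in $U$ such that
\[
B_{3r_i}(v_i)\subset U\quad\text{whenever}\quad r_i:=\big\lfloor\min(i,\ell-i)/K\big\rfloor\ge1 .
\]

\begin{lemma}\label{lem:corridor}
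For such a corridor, $\P_{p_c}\big(v_\ell\in\Cl(v_0)\subset U\big)\ge(\ell+2)^{-C_K}$, where $C_K$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
If $\ell\le2K$, open the walk and close all other edges that touch it. So assume $\ell>2K$, and call the first $K$ and the last $K$ steps of the walk its \emph{stubs}. Choose a set $I$ of integers in $[K,\ell-K]$ such that the real intervals $[i-r_i,i+r_i]$, $i\in I$, cover $[K,\ell-K]$. For each dyadic range of $\min(i,\ell-i)$ we need at most $CK$ indices, so we can take $|I|\le CK\log\ell$. Let $V\subset U$ be the union of the two stubs and the boxes $B_{2r_i}(v_i)$, $i\in I$.

\smallskip
\textbf{Step 1: joining $v_0$ to $v_\ell$ in $V$.}
Let $\mathcal O$ be the event that the stubs are open and that, for each $i\in I$, an open circuit $\Gamma_i$ in $B_{2r_i}(v_i)\setminus B_{r_i}(v_i)$ surrounds $B_{r_i}(v_i)$. By the Harris inequality and Theorem~\ref{thm:ntw}(b), $\P_{p_c}(\mathcal O)\ge p_c^{2K}c_0^{|I|}$.

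Let $\widehat\Gamma_i\subset\R^2$ be the curve $\pi(\Gamma_i)$ together with the bounded components of its complement. These sets cover the projection of the walk between the stubs. So those that are maximal under inclusion contain a chain of successively intersecting sets from $\pi(v_K)$ to $\pi(v_{\ell-K})$. If two maximal sets intersect, then so do their curves. Also, $v_0$ and $v_\ell$ lie in $\partial U$, hence outside every $B_{2r_i}(v_i)$, so the projection of a stub cannot meet $\widehat\Gamma_i$ without meeting $\pi(\Gamma_i)$. We obtain a sequence that starts with one stub, continues with at most $|I|$ circuits and ends with the other stub, in which any two consecutive members meet a common fibre. These fibres lie in $V$. We choose the circuits, the sequence and the fibres by a fixed rule that looks only at the set of open circuits in $V$.

Go through the edges of the chosen fibres one at a time, and open an edge if its endpoints are not yet joined in $V$. At the end, $v_0$ is joined to $v_\ell$ in $V$. No new circuit has been created in $V$, so the chosen fibres can be read off from the final configuration. Its preimages arise by closing some open edges among at most $k(|I|+1)$ known ones. Their total probability is thus at most $p_c^{-k(|I|+1)}$ times its own, and
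\[
\P_{p_c}(v_0\lr v_\ell\text{ in }V)\ge p_c^{k(|I|+1)}\,\P_{p_c}(\mathcal O).
\]

\textbf{Step 2: isolating the cluster.}
Call an edge \emph{outer} if it is not an edge of $V$. Consider the event that all outer edges touching a stub are closed and that, for each $i\in I$, no open path of outer edges joins $B_{2r_i}(v_i)$ to $\partial B_{3r_i}(v_i)$. It is independent of the edges of $V$. By the Harris inequality and Theorem~\ref{thm:ntw}(c), its probability is at least $c^K(1-(2/3)^\alpha)^{|I|}$. On this event no open path leads from $V$ to the complement of $U$, since such a path uses only outer edges after its last visit to $V$. Multiplying the bounds of the two steps proves the lemma.
\end{proof}

A \textbf{diamond} is a translate of
\[
D=\big\{(x,y,z)\in\S:\ |x|+|y-\tfrac12|\le g+\tfrac12\big\},
\]
and its \textbf{axis} is the corresponding translate of $D\cap(\{0\}\times\Z\times\{0\})$. The set $\partial D$ consists of the vertices for which equality holds. We use this shape because a horizontal cut divides it into two pieces that both meet the axis and are both about as high as they are wide; see Figure~\ref{fig}.

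\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\fill[black!12] (-2,1)--(0,3)--(2,1)--cycle;
\draw (0,3)--(3,0)--(0,-3)--(-3,0)--cycle;
\draw[dashed] (0,-3.3)--(0,3.3);
\draw[very thick] (-1.85,1.15)--(0,2)--(0,1.15);
\draw[very thick] (-2.15,.85)--(0,-1.5)--(0,.85);
\fill (-1.85,1.15) circle (2.5pt) node[above left] {$a$};
\fill (-2.15,.85) circle (2.5pt) node[left] {$b$};
\fill (0,1.15) circle (2.5pt) node[above right=-2pt] {$a'$};
\fill (0,.85) circle (2.5pt) node[below right=-2pt] {$b'$};
\node at (1.1,1.35) {\small $U_a$};
\node at (1.3,-.4) {\small $U_b$};
\end{tikzpicture}
\caption{Projection of a diamond, its axis (dashed), and the two walks of Lemma~\ref{lem:room}.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:room}
There is $K=K(k)$ with the following property. For any distinct $a,b\in\partial D$ there are an edge $\{a',b'\}$ of the axis and disjoint sets $U_a,U_b\subset D$ that are $K$-corridors of length at most $Cg$, from $a$ to $a'$ and from $b$ to $b'$ respectively.
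\end{lemma}

\begin{proof}
Using the reflection $y\mapsto1-y$ and exchanging $a$ and $b$ if necessary, we may assume that $a$ lies in a row $y=h\ge1$ and $b$ in a row $y\le h$. If they share a fibre, we may also assume that $a$ has the smaller $z$-coordinate. Put
\[
a'=(0,h,0),\qquad b'=(0,h-1,0),\qquad U_a=(D\cap\{y\ge h\})\setminus\{b\},\qquad U_b=D\setminus U_a .
\]
Let $P_a$ and $P_b$ be the convex hulls in $\R^2$ of the projections of $D\cap\{y\ge h\}$ and $D\cap\{y<h\}$. Both are symmetric about the line $x=0$. Each contains a lattice point $w$ of this line at distance at least $d/8-1$ from its complement, where $d\le2g+1$ is its $\ell^1$-diameter. For $P_a$ take $w=(0,h+\lfloor(g+1-h)/2\rfloor)$, and for $P_b$ take $w=(0,-\lfloor g/2\rfloor)$.

The walk from $a$ has three legs. First, keeping $z$ fixed, it follows a lattice staircase along the segment from $\pi(a)$ to $w$, on the side of the segment nearer the axis. This staircase stays in $P_a$ and within distance $1$ of the segment. The walk then descends the fibre of $w$ to $z=0$, and finally follows the axis to $a'$.

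This walk avoids $b$. Indeed, if $b$ is in row $h$, then it has a different $z$-coordinate from $a$ or lies on the opposite side of the axis, so the first leg misses it. The other legs could meet $b$ only if $h=g+1$. In that case the whole walk is the descent from $a$, and $b$ lies above $a$ in the same fibre.

The walk from $b$ to $b'$ is built in the same way in $P_b$. If $b$ is in row $h$, it begins with an extra step to row $h-1$, which stays in $D$ because $h\ge1$.

By convexity, the point a fraction $\theta$ of the way from any point of the polygon to $w$ is at distance at least $\theta(d/8-1)$ from the complement. Apply this to the first and last legs. It shows that, on either walk, $\pi(v_i)$ is at distance at least $\min(i,\ell-i)/8-C$ from the complement of the polygon. Since $\pi(b)$ is not in the interior of $P_a$, the condition $B_{3r_i}(v_i)\subset U$ holds for both walks once $K$ is large enough. Lastly, $a,a'\in\partial U_a$ and $b,b'\in\partial U_b$.
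\end{proof}

Let $T_N$ be the set of vertices of $\S^+$ with $\max(x,y)=N$. In the rest of this section, ``pivotal'' refers to the event $\{o\lr T_N\}$.

\begin{lemma}\label{lem:pivotal}
Let $g$ be large, and let $P$ be a product measure on $\S^+$ whose parameters are all within $2g^{-2}$ of $p_c$. Let $D\subset\overline{[1,N-1]^2}$ be a diamond. For every edge $e$ of $D$ there is an edge $f$ of its axis such that
\[
P(e\text{ is pivotal})\le g^C\,P(f\text{ is pivotal}).
\]
\end{lemma}

\begin{proof}
Suppose that $e$ is closed and pivotal. Opening it creates a self-avoiding open path from $o$ to $T_N$ through $e$. Let $a$ and $b$ be the first and last vertices of this path in $D$, let $a^*$ be the vertex before $a$, and let $b^*$ be the vertex after $b$. Then $a$ and $b$ are distinct vertices of $\partial D$, and the event
\[
W=\{o\not\lr T_N\}\cap\{o\lr a^*\text{ outside }D\}\cap\{b^*\lr T_N\text{ outside }D\}
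\]
occurs. There are at most $Cg^2$ choices of $(a^*,a,b,b^*)$, so we can fix one for which
\begin{equation}\label{eq:W}
P(W)\ge cg^{-2}\,P(e\text{ is pivotal}).
\end{equation}
Take $U_a$, $U_b$ and $f=\{a',b'\}$ from Lemma~\ref{lem:room}. At most $Cg^2$ edges touch $D$. So each configuration of these edges has $P$-probability at least $(1-Cg^{-2})^{Cg^2}\ge c$ times its $\P_{p_c}$-probability, and Lemma~\ref{lem:corridor} gives
\begin{equation}\label{eq:two}
P\big(a'\in\Cl(a)\subset U_a\big)\,P\big(b'\in\Cl(b)\subset U_b\big)\ge g^{-C}.
\end{equation}

Consider sets $S_a$ and $S_b$ with $\{a,a'\}\subset S_a\subset U_a$ and $\{b,b'\}\subset S_b\subset U_b$. Let $W(S_a,S_b)\supset W$ be the event obtained from $W$ by weakening its first condition to ``$o\not\lr T_N$ outside $S_a\cup S_b$''. It involves no edge touching $S_a\cup S_b$. The events $\{\Cl(a)=S_a\}$ and $\{\Cl(b)=S_b\}$ involve only such edges, and both require the edges between $S_a$ and $S_b$ to be closed. Therefore
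\[
P\big(W(S_a,S_b),\ \Cl(a)=S_a,\ \Cl(b)=S_b\big)\ge P(W)\,P(\Cl(a)=S_a)\,P(\Cl(b)=S_b).
\]
The events on the left are disjoint for different pairs $(S_a,S_b)$. By \eqref{eq:two}, their union $G$ has $P(G)\ge g^{-C}P(W)$.

On $G$, the edges $\{a^*,a\}$ and $\{b,b^*\}$ are closed. Open them. This attaches $S_a$ to $o$ and $S_b$ to $T_N$, and $o$ is still not joined to $T_N$. Since $f$ runs between $S_a$ and $S_b$, it is now pivotal. Thus $P(f\text{ is pivotal})\ge cP(G)$, and \eqref{eq:W} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Fix $N>3g$. Let $F$ be the set of edges along the selected columns, and let $E_N$ be the set of edges of $\overline{[0,N-3g]^2}$ that belong to $E_\Lambda$. Each $e\in E_N$ is an edge of a diamond in $\overline{[1,N-1]^2}$ whose axis lies on a selected column. For $P$ as in Lemma~\ref{lem:pivotal}, that lemma assigns to $e$ an edge $f\in F$, and each $f$ is assigned at most $Cg^2$ times. So there is an integer $\kappa=\kappa(k)\ge3$ such that, for all these $P$,
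\begin{equation}\label{eq:sum}
\sum_{e\in E_N}P(e\text{ is pivotal})\le g^{\kappa-3}\sum_{f\in F}P(f\text{ is pivotal}).
\end{equation}
Let $\delta=g^{-\kappa}$. For $u\in[0,1]$, let $P_u$ be the product measure that gives the edge $e$ the parameter
\[
p_c-\delta+4\delta u\,\mathbf 1_{e\in E_N}+g^{-2}(1-u)\,\mathbf 1_{e\in F}.
\]
All these parameters are within $2g^{-2}$ of $p_c$. By Russo's formula and \eqref{eq:sum},
\[
\frac{d}{du}P_u(o\lr T_N)\le\big(4g^{-3}-g^{-2}\big)\sum_{f\in F}P_u(f\text{ is pivotal})\le0 .
\]
The measure $P_0$ is dominated by $\P^\Lambda_{p_c-\delta,p_c+\varepsilon}$. The measure $P_1$ agrees with $\Q^\Lambda_\delta$ on $\overline{[0,N-3g]^2}$, and a path that reaches $T_{N-3g}$ can be continued to $T_N$ by $3g$ edges outside this box. Hence
\[
\P^\Lambda_{p_c-\delta,\,p_c+\varepsilon}(o\lr T_N)\ge P_1(o\lr T_N)\ge(p_c-\delta)^{3g}\,\Q^\Lambda_\delta(o\lr\infty).
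\]
Now let $N\to\infty$.
\end{proof}

\section{Multiscale scheme}\label{sec:multi}

\subsection{Proof of Proposition~\ref{prop:multi}}

The bound \eqref{eq:tail} remains true when $\phi$ is decreased, so we take $\phi=\phi_0=20\beta$. Note that $\phi\ge180$. Define the scales
\[
t_m=t^{3^m},\qquad L_m=t_m/t,\qquad Y_0=1,\qquad Y_{m+1}=2^{50t_m}Y_m,
\]
so that $L_0=1$ and $L_{m+1}=t_m^2L_m$. An \textbf{$m$-interval} is a set of strips $J=[iL_m,(i+1)L_m)\cap\Z$. An \textbf{$m$-box} over $J$ is a set of sites $B=J\times([jY_m,(j+1)Y_m)\cap\Z)$. We write $3J$, $5J$ and $7J$ for the unions of $3$, $5$ and $7$ consecutive $m$-intervals centred on $J$, and $3B$ for the union of $B$ and the eight $m$-boxes around it.

A $0$-interval is \textbf{weak} if its strip is not regular. An $(m+1)$-interval $J$ is \textbf{weak} if $3J$ contains more than $40$ weak $m$-intervals. All other intervals are \textbf{strong}.

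\begin{lemma}\label{lem:env}
For large $g$ and every $m\ge0$, an $m$-interval is weak with probability at most $t_m^{-6}$.
\end{lemma}

\begin{proof}
Let $1\le r\le\ell$ be integers. Summing \eqref{eq:tail} over the possible left endpoints,
\begin{equation}\label{eq:hole}
\P\big(\text{some }[x,x+\xi_x]\text{ with }\xi_x>r\text{ meets }[0,\ell]\big)\le c_\xi\Big((\ell+r+1)r^{-\phi}+\sum_{j\ge r}j^{-\phi}\Big)\le5c_\xi\,\ell\,r^{-\phi}.
\end{equation}
For $m=0$, take $\ell=3n$ and $r=g$. This gives the bound $15c_\xi n^{-19}\le t^{-6}$.

The \emph{base} of a set of strips is the union of the segments $[in,(i+1)n]$ over its strips $i$. By induction, whether an interval $J$ is weak depends only on the holes that meet the base of $5J$, and removing holes cannot make it weak.

Assume the claim for $m$, and let $J$ be a weak $(m+1)$-interval. Then $3J$ contains five weak $m$-intervals whose indices differ pairwise by at least $10$. Either a hole longer than $nL_m$ meets the base of $5J$, or these five intervals remain weak when all holes longer than $nL_m$ are removed. After the removal, the status of an $m$-interval $J'$ depends only on the $\xi_x$ with $x$ in the base of $7J'$, so the five events are independent. We have $nL_{m+1}\le t_m^3$ and $nL_m\ge t_m^{1/3}$, so \eqref{eq:hole} gives
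\[
\P(J\text{ is weak})\le\big(3t_m^2\cdot t_m^{-6}\big)^5+25c_\xi\,t_m^{3-\phi/3}\le t_m^{-18}=t_{m+1}^{-6}.\qedhere
\]
\end{proof}

A \textbf{$*$-path} is a path that may also take diagonal steps. An $m$-box $B$ is \textbf{broken} if a $*$-path of vacant sites in $3B$ joins $B$ to the inner boundary of $3B$. This event is decreasing in the set of occupied sites. By (P1), such events are independent for boxes whose indices are pairwise at distance at least $6$.

\begin{lemma}\label{lem:box}
Let $g$ be large and condition on $(\xi_x)$. For every $m\ge0$, an $m$-box over a strong interval is broken with probability at most $t_m^{-3}$.
\end{lemma}

\begin{proof}
The case $m=0$ follows from (P2). Assume the claim for $m$, and let $B$ be an $(m+1)$-box over a strong interval $J$. Suppose that a vacant $*$-path $\sigma$ breaks $B$. It is too long to fit in $3B'$ for any $m$-box $B'$, so every $m$-box that it visits is broken. There are two cases.

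\smallskip
\textbf{Case 1: $\sigma$ ends on the left or right side of $3B$.}
Then it crosses $t_m^2$ consecutive $m$-intervals of $3J$. At most $40$ of them are weak, so it crosses $\ell=\lfloor t_m^2/50\rfloor$ consecutive strong ones. Hence $3B$ contains a self-avoiding $*$-path of $\ell$ broken $m$-boxes, all over strong intervals. There are at most $9t_m^22^{50t_m}8^\ell$ candidates for this path. Each contains at least $\ell/121$ boxes whose indices are pairwise at distance at least $6$. So this case has probability at most
\[
9t_m^2\,2^{50t_m}\,8^\ell\,t_m^{-3\ell/121}\le9t_m^2\,2^{50t_m-\ell}.
\]

\textbf{Case 2: $\sigma$ ends on the top or bottom side of $3B$.}
Then it visits every row of the top or bottom third of $3B$. Each third consists of $2^{50t_m}$ horizontal layers of $m$-boxes. Call a layer \emph{sealed} if
\begin{itemize}
\item in its lowest row, all sites over the weak $m$-intervals of $3J$ are occupied, and
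\item none of its boxes over the strong $m$-intervals of $3J$ is broken.
\end{itemize}
The path $\sigma$ cannot visit the lowest row of a sealed layer. The first condition concerns at most $40L_m$ sites, and the second fails with probability at most $3t_m^2\cdot t_m^{-3}\le1/2$. Since $tL_m=t_m$, property (P3) shows that a layer is sealed with probability at least $2^{-40t_m-1}$. Taking every sixth layer gives independent events. So this case has probability at most $2\exp(-2^{10t_m}/12)$.

\smallskip
For large $g$, the two bounds add up to less than $t_m^{-9}=t_{m+1}^{-3}$.
\end{proof}

We can now prove Proposition~\ref{prop:multi}. There are $4t_m^2$ $m$-boxes that meet $[0,4L_{m+1})\times\{2\}$. By Lemmas~\ref{lem:env} and~\ref{lem:box}, the probability that one of them is broken is at most $4t_m^2(t_m^{-6}+t_m^{-3})$, which is summable in $m$. So almost surely none of them is broken once $m$ is large.

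Suppose that the quadrant $\{i\ge i_0,\ j\ge2\}$ contains no infinite occupied path. By planar duality, there are arbitrarily large $i$ for which a vacant $*$-path joins $(i,2)$ to the strip $i_0$. Take such an $i\ge2i_0$, and let $m$ satisfy $4L_m\le i<4L_{m+1}$. The path travels a horizontal distance of at least $2L_m$, so the $m$-box containing $(i,2)$ is broken. For large $i$ this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $g\ge\varepsilon^{-1/2}$ large enough for Propositions~\ref{prop:spread}--\ref{prop:multi}, and take the parameters \eqref{eq:param}. Let $\omega'$ be the restriction to $\S^+$ of $(\omega\cap E_\Lambda)\cup\zeta$. Given $\Lambda$, its edges are independent, and are open with probability at most $p_c+3\delta$ on $E_\Lambda$ and $\delta\le p_c-\delta$ elsewhere. So $\omega'$ is dominated by $\Q^\Lambda_\delta$.

Let $\lambda$ be the first point of $\Lambda$ with $\lambda\ge2g$, and choose $i_0$ with $(i_0-1)n\ge\lambda$. Consider a site of the quadrant $\{i\ge i_0,\ j\ge2\}$ that lies in a regular strip. Its block lies in $\{x\ge\lambda,\ y\ge2g\}$ and meets no gap longer than $g$, so all its edges belong to $E_\Lambda$. Thus every occupied site $s$ of the quadrant carries a set that is connected in $\omega'$. This set is $\overline{Q_s}$ if $s$ is full. Otherwise it consists of the four chosen crossings and the paths that join them.

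The sets carried by two neighbouring occupied sites intersect. If both sites are full, their squares share a side. If not, both sets meet the chosen crossing of their common domino, and one of them contains it. By Proposition~\ref{prop:multi}, $\omega'$ therefore has an infinite cluster almost surely.

It follows that, for almost every $\Lambda$, the measure $\Q^\Lambda_\delta$ has an infinite cluster almost surely. All its parameters are positive, so $\Q^\Lambda_\delta(o\lr\infty)>0$ by the Harris inequality. Proposition~\ref{prop:spread} then gives $\P^\Lambda_{p_c-\delta,\,p_c+\varepsilon}(o\lr\infty)>0$.\qed

\end{document}
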